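\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\green}{\mathfrak g}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\oA}{\mathfrak A}
\newcommand{\oB}{\mathfrak B}

\begin{document}

\title{Limits of Heights and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini, Bloch, Burgos Gil and Fres\'an showed that the archimedean height
pairing on a degenerating family of curves differs by a bounded function
from the ratio of the Symanzik polynomials of the dual graph. They deduced
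that string integrands tend to Feynman integrands at low energy. We give a
short proof of these results, using the maximum principle, Harnack's
inequality in a disc, and an average over spanning trees.
\end{abstract}

\maketitle

\section{Introduction}

When the square $\alpha'$ of the string length tends to zero, the surfaces
of string theory are expected to behave like Feynman graphs \cite{T}. For
the integrands of the amplitudes, this is a theorem of Amini, Bloch, Burgos
Gil and Fres\'an \cite{ABBF}, who obtained it from Hodge theory. The purpose
of this note is to give an elementary proof. We fix a Minkowski form
$\langle\cdot\,,\cdot\rangle$ on $\R^D$. By \emph{momenta} we always mean a
finite family of vectors of $\R^D$ with sum zero.

\smallskip

The string integrand attached to momenta $\underline\p=(\p_1,\dots,\p_n)$
is the function $\exp(-i\alpha'\sF)$ on $\mathcal M_{g,n}$, $g\ge1$, where
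\[
\sF([C,\sigma_1,\dots,\sigma_n])
=\sum_{i,j}\langle\p_i,\p_j\rangle\,\green'_{\mathrm{Ar}}(\sigma_i,\sigma_j)
\]
and $\green'_{\mathrm{Ar}}$ is the Green function of the Arakelov metric of
$C$, regularized on the diagonal (see Section~\ref{sec:green}).

\smallskip

The Feynman integrand of a connected graph $G=(V,E)$ with edge lengths
$\underline Y$ is $\exp(-i\phi_G/\psi_G)$. To define it, give each subgraph
$H$ the weight $w(H)=\prod_{e\notin H}Y_e$. For momenta
$\underline\p,\underline\q$ indexed by $V$, the Symanzik polynomials are
\[
\psi_G(\underline Y)=\sum_T w(T),\qquad
\phi_G(\underline\p,\underline\q,\underline Y)
=\sum_F\langle\p(F_1),\q(F_1)\rangle\,w(F).
\]
The sums are over spanning trees $T$ and spanning forests
$F=F_1\sqcup F_2$ with two components, and $\p(F_1)=\sum_{v\in F_1}\p_v$. We
abbreviate $\phi_G(\underline\p,\underline\p,\underline Y)$ to
$\phi_G(\underline\p,\underline Y)$. The ratio $\phi_G/\psi_G$ is
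homogeneous of degree one in $\underline Y$.

\smallskip

Now let $C_0$ be a stable curve, with or without marked points. Its dual
graph $G$ has a vertex $v$ for each irreducible component $X_v$ and an edge
for each node. Let $\pi\colon\sC\to S$ be its versal deformation over a
polydisc, with fibres $C_s$. The node $e$ persists along a coordinate
hyperplane $\{s_e=0\}$, and we let $U\subset S$ be the complement of these
hyperplanes. On $U$ we put
\[
\ell_e=-\log|s_e|,\qquad \underline\ell=(\ell_e)_{e\in E};
\]
in the notation of \cite{ABBF}, $\ell_e=2\pi y_e$. The symbol $O(1)$ stands
for a function on $U$ that is bounded after $S$ is shrunk. Momenta $\p_i$
placed on sections $\sigma_i$ of $\pi$ induce momenta $\underline\p^G$ on
the graph, namely $\p^G_v=\sum_{\sigma_i(0)\in X_v}\p_i$.

A continuous path $t$ in $S$, defined for small $\alpha'\ge0$, is an
\emph{admissible segment} if $t(\alpha')\in U$ for $\alpha'>0$ and each limit
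\[
Y_e=\lim_{\alpha'\to0}\alpha'\ell_e(t(\alpha'))
\]
exists in $(0,\infty)$. The main theorem of \cite{ABBF} reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{ABBF}}]\label{thm:A}
Let $(C_0,\sigma_1,\dots,\sigma_n)$ be a stable marked curve of genus
$g\ge1$. Suppose that the momenta $\underline\p$ are on shell, that is,
$\langle\p_i,\p_i\rangle=0$ for every $i$. Along every admissible segment
with $t(0)=0$,
\[
\lim_{\alpha'\to0}\alpha'\sF(t(\alpha'))
=\frac{\phi_G(\underline\p^G,\underline Y)}{\psi_G(\underline Y)}.
\]
\end{thm}

Behind it lie two sharper statements, which hold whatever the relative
sizes of the $\ell_e$. They concern the height pairing
$\langle\cdot\,,\cdot\rangle$ of degree zero divisors and its
regularization $\langle\cdot\,,\cdot\rangle'_\mu$ by a metric $\mu$.

\begin{thm}[{\cite[Theorem 1.2]{ABBF}}]\label{thm:B}
Let $\oA=\sum\p_i\sigma_i$ and $\oB=\sum\q_j\tau_j$, where
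$\underline\p,\underline\q$ are momenta and no section $\sigma_i$ meets a
section $\tau_j$. Then
\[
\langle\oA_s,\oB_s\rangle
=\frac{\phi_G(\underline\p^G,\underline\q^G,\underline\ell)}
{\psi_G(\underline\ell)}+O(1).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{ABBF}}]\label{thm:C}
Let $\oA=\sum\p_i\sigma_i$, with momenta $\underline\p$ and disjoint
sections $\sigma_i$. Let $\mu$ be a smooth $(1,1)$-form on $\pi^{-1}(U)$,
positive on the fibres. Suppose that either
\begin{enumerate}
\item $\mu$ extends to a continuous metric on the fibres of $\pi$ near the
points $\sigma_i(0)$, or
\item the momenta are on shell.
\end{enumerate}
Then
\[
\langle\oA_s,\oA_s\rangle'_\mu
=\frac{\phi_G(\underline\p^G,\underline\ell)}{\psi_G(\underline\ell)}+O(1).
\]
\end{thm}

We obtain all three from a single formula, Theorem~\ref{thm:main}. Its proof
treats $C_s$ as a conductor and studies the potential of $\oA_s$. On a small
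disc away from the charges, the oscillation of this potential has a bound
that does not depend on the surface (Lemma~\ref{lem:disc}). So, up to
$O(1)$, the potential has one value for each vertex of $G$. Its fluxes
through the necks of $C_s$ obey Kirchhoff's current law exactly, and Ohm's
law with resistances $\ell_e$ up to $O(1)$. Averaging Ohm's law over
spanning trees produces $\phi_G/\psi_G$, and an average of bounded errors is
bounded (Lemma~\ref{lem:tree}). Beyond elementary facts about harmonic
functions, we use only the local equation of a node and the existence and
symmetry of Green functions.

\smallskip

Let us compare this with earlier work. The proof in \cite{ABBF} passes
through an admissible variation of mixed Hodge structures, the Poincar\'e
bundle and the nilpotent orbit theorem. It ends with a matrix estimate from
\cite{BHJ}, for which Amini \cite{Am} found a combinatorial substitute.
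Degenerations in one parameter are treated in \cite{We,HJ,dJ}, and for
smooth forms in \cite{Cao}. Amini and Nicolussi \cite{AN} give finer
expansions of Green functions in several parameters, by means of hybrid
curves.

The electrical picture is not new, and three papers that use it are the
closest to this one. Diller \cite{Di} compares the Green function of a
hyperbolic surface of infinite volume with that of a network, up to an
additive constant. L.~Lang \cite{LL} finds the leading term of the
potentials for trivalent graphs, working in Fenchel--Nielsen coordinates.
Grushevsky, Krichever and Norton \cite{GKN} show that Kirchhoff's laws
govern the limits of real-normalized differentials, which they construct by
solving a jump problem iteratively. Our two lemmas also have classical
sources. Lemma~\ref{lem:disc} adapts the contraction estimate of the
Schwarz--Neumann alternating method (cf.\ \cite[Ch.~III]{AS}), and averaging
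over spanning trees goes back to Kirchhoff \cite{Kir} (see
\cite[\S7.2]{JS}). The contribution of this note is that these two devices
suffice. One need not construct differentials, take their limits, or solve
the network.

\smallskip

Section~\ref{sec:sym} contains the lemma on graphs, and
Section~\ref{sec:deg} describes the fibres near $C_0$.
Section~\ref{sec:green} recalls heights and proves the estimate in a disc.
The asymptotic formula is established in Section~\ref{sec:asym}, and the
three theorems above are deduced in Section~\ref{sec:limit}.

\section{Symanzik polynomials and Kirchhoff's laws}\label{sec:sym}

We begin by showing that an approximate solution of Kirchhoff's equations
computes $\phi_G/\psi_G$, with an error independent of the resistances. Let
$G=(V,E)$ be a connected graph, possibly with loops and multiple edges.
Orient each edge $e$ from $e^-$ to $e^+$. In this section the momenta are
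real numbers, paired by multiplication.

\begin{lem}\label{lem:tree}
Let $a,b\in\R^V$ each have sum zero, and let $\underline\ell\in\R_{>0}^E$.
Suppose that $I\in\R^E$, $f\in\R^V$ and $\delta\ge0$ satisfy
\begin{align}
\sum_{e^+=v}I_e-\sum_{e^-=v}I_e&=a_v &&(v\in V),\label{eq:kirchhoff}\\
|f_{e^+}-f_{e^-}-\ell_eI_e|&\le\delta &&(e\in E).\label{eq:ohm}
\end{align}
Then
\[
\Bigl|\sum_v b_vf_v-\frac{\phi_G(a,b,\underline\ell)}{\psi_G(\underline\ell)}
\Bigr|\le\delta\,|V|\sum_v|b_v|.
\]
\end{lem}

\begin{proof}
For a spanning tree $T$ and $e\in T$, let $T_e$ be the component of $T-e$
that contains $e^+$. The function
$f-\sum_{e\in T}(f_{e^+}-f_{e^-})\mathbf 1_{T_e}$ takes the same value at
both ends of each edge of $T$, so it is constant. Since $b$ has sum zero,
\[
\sum_vb_vf_v=\sum_{e\in T}b(T_e)(f_{e^+}-f_{e^-})
=\sum_{e\in T}b(T_e)\ell_eI_e+R_T,
\]
with $|R_T|\le\delta|V|\sum_v|b_v|$. We average over $T$ with the weights
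$w(T)/\psi_G$, evaluated at $\underline\ell$. These are positive and have
sum one, so it remains to check that
\begin{equation}\label{eq:forest}
\sum_T\sum_{e\in T}w(T)\,\ell_e\,b(T_e)\,I_e=\phi_G(a,b,\underline\ell).
\end{equation}

Put $F=T-e$, so that $w(T)\ell_e=w(F)$. The pairs $(T,e)$ that give a fixed
forest $F$ correspond to the edges $e$ joining $F_1$ and $F_2$. For such an
edge, $b(T_e)=\pm b(F_1)$, with the plus sign when $e$ points into $F_1$.
Summing \eqref{eq:kirchhoff} over $v\in F_1$ gives $\sum_e\pm I_e=a(F_1)$,
with the same edges and signs. Hence $F$ contributes $a(F_1)b(F_1)w(F)$ to
the left side of \eqref{eq:forest}, as required.
\end{proof}

\section{Local structure of the degeneration}\label{sec:deg}

Here we record what is needed about the proper map $\pi\colon\sC\to S$. Near
the node $e$, the space $\sC$ is isomorphic over $S$ to a neighborhood of the
origin in
\begin{equation}\label{eq:node}
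\{(z_e,w_e,s)\in\C^2\times S:\ z_ew_e=s_e\},
\end{equation}
and $\pi$ is a submersion at the other points of $C_0$; see \cite[\S1]{DM}
and \cite[Ch.~XI]{ACG}. The choice of the equation $s_e$ is immaterial, as a
unit can be absorbed in $w_e$. We orient $G$ so that the branch of $C_0$
with coordinate $z_e$ lies in $X_{e^+}$, and the other one in $X_{e^-}$.

\smallskip

A \emph{relative coordinate} at a smooth point $x$ of $C_0$ is a holomorphic
function $z$, vanishing at $x$, such that $(z,\pi)$ identifies a
neighborhood of $x$ in $\sC$ with the product of $\{|z|<2\}$ and a
neighborhood of $0\in S$. By rescaling, its domain can be made as small as
we wish. No holomorphic section $\tau$ passes through a node of $C_0$, since
differentiating \eqref{eq:node} along it would give $ds_e=0$ at $0$. So
there is a relative coordinate at $\tau(0)$ that vanishes along $\tau$.

\smallskip

Suppose finitely many sections are given. Fix $\varepsilon>0$ so small that,
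after shrinking $S$, the sets $\{|z_e|\le\varepsilon,\ |w_e|\le\varepsilon\}$
lie in the charts \eqref{eq:node}, are disjoint, and miss the sections. For
$s\in U$ they cut out on $C_s$ the \emph{necks}
\[
|s_e|/\varepsilon\le|z_e|\le\varepsilon .
\]
For small $s$, removing the sets $\{|z_e|<\varepsilon,\ |w_e|<\varepsilon\}$
from $C_s$ leaves a disjoint union of compact surfaces $P_v(s)$, $v\in V$,
such that:
\begin{itemize}
\item the boundary of $P_v(s)$ consists of the circles $|z_e|=\varepsilon$
with $e^+=v$ and the circles $|w_e|=\varepsilon$ with $e^-=v$;
\item each given section $\sigma$ meets $P_v(s)$ exactly when
$\sigma(0)\in X_v$.
\end{itemize}
Indeed, this is clear for $s=0$. Choose disjoint open neighborhoods of the
compact sets $P_v(0)$ in $\sC$. By properness, for small $s$ they cover what
is left of $C_s$, and they divide it as stated.

\section{Archimedean heights and Green functions}\label{sec:green}

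This section concerns a single compact connected Riemann surface $C$. We
express the height pairing through potentials, and then prove the estimate
on which the paper rests.

\subsection{Potentials}
Let $\mu$ be a smooth positive $(1,1)$-form on $C$, with distance function
$d_\mu$. Let $\green_\mu$ be the Green function of $\mu/\int_C\mu$. We use
the following classical properties \cite[Ch.~II]{SL}, the second of which
fixes our normalization.
\begin{itemize}
\item The function $\green_\mu$ is real, symmetric, and smooth off the
diagonal.
\item For a coordinate $z$ near $x$, the function
$\green_\mu(x,\cdot)+\log|z-z(x)|$ is smooth at $x$.
\item Away from $x$, the form $\partial\bar\partial\green_\mu(x,\cdot)$ is
$\mu$ times a constant independent of $x$.
\end{itemize}
The \emph{potential} of a real divisor $\oA=\sum a_ix_i$ of degree zero is
\[
u_\oA=\sum_ia_i\,\green_\mu(x_i,\cdot).
\]
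It is harmonic away from the $x_i$. If $x$ has multiplicity $m$ in $\oA$,
then $u_\oA+m\log|z-z(x)|$ is harmonic near $x$.

The logarithmic differential $2\partial u_\oA$ has real part $du_\oA$, so
its periods are imaginary. Let $\oB=\sum b_jy_j$ have degree zero and
support disjoint from $\oA$. The height pairing is the real part of the
integral of $2\partial u_\oA$ along a chain with boundary $\oB$, that is,
\[
\langle\oA,\oB\rangle=\sum_jb_ju_\oA(y_j)
=\sum_{i,j}a_ib_j\,\green_\mu(x_i,y_j).
\]
To allow the supports to meet, let $\green'_\mu=\green_\mu$ off the
diagonal, and set
\begin{gather*}
\green'_\mu(x,x)=\lim_{y\to x}\bigl(\green_\mu(x,y)+\log d_\mu(x,y)\bigr),\\
\langle\oA,\oB\rangle'_\mu=\sum_{i,j}a_ib_j\,\green'_\mu(x_i,y_j).
\end{gather*}
For divisors with coefficients $\p_i,\q_j\in\R^D$, one replaces $a_ib_j$ by
$\langle\p_i,\q_j\rangle$.

\subsection{An estimate in a disc}
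The point of the next lemma is that the bound does not depend on $C$.

\begin{lem}\label{lem:disc}
Let $z$ map an open subset of $C$ biholomorphically onto $\{|z|<2\}$. Let
$\oA=\sum a_ix_i$ be a real divisor of degree zero with no $x_i$ in
$\{|z|<1\}$. For all $y,y'$ in $\{|z|\le1/9\}$,
\[
|u_\oA(y)-u_\oA(y')|\le3\sum_i|a_i|.
\]
\end{lem}

\begin{proof}
Let $\chi$ be the potential of the divisor $y-y'$. By the symmetry of
$\green_\mu$,
\[
u_\oA(y)-u_\oA(y')=\sum_ia_i\chi(x_i).
\]
Write $\osc_r$ for the maximum minus the minimum of a function on the circle
$|z|=r$. For $1/3\le r\le1$, the function $\chi$ is harmonic on the compact
surface $C\setminus\{|z|<r\}$. By the maximum principle, its values there lie
between its extremes on the circle $|z|=r$. Taking $r=1$ and using
$\sum a_i=0$, and then taking $r=1/3$, we get
\begin{equation}\label{eq:outside}
\Bigl|\sum_ia_i\chi(x_i)\Bigr|\le\tfrac12(\osc_1\chi)\sum_i|a_i|,
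\qquad \osc_1\chi\le\osc_{1/3}\chi .
\end{equation}

Inside the disc we have
\[
\chi=h+\log\Bigl|\frac{z-z(y')}{z-z(y)}\Bigr|
\]
with $h$ harmonic, and the logarithm lies in $[-\log2,\log2]$ for
$|z|\ge1/3$. By Harnack's inequality, a harmonic function $H\ge0$ on the unit
disc satisfies $H\ge H(0)/2$ on $|z|=1/3$. Apply this to
$\max_{|z|=1}h-h$ and to $h-\min_{|z|=1}h$, and add. The result is
$\osc_{1/3}h\le\frac12\osc_1h$. Therefore
\[
\osc_1\chi\le\osc_{1/3}\chi\le\tfrac12\osc_1h+2\log2
\le\tfrac12\osc_1\chi+3\log2 .
\]
Thus $\osc_1\chi\le6\log2<6$, and the first inequality in \eqref{eq:outside}
finishes the proof.
\end{proof}

\section{The height pairing near the boundary}\label{sec:asym}

We now return to the family $\pi$ and prove the asymptotic formula. Let
$\oA=\sum\p_i\sigma_i$ and $\oB=\sum\q_j\tau_j$ be given by momenta and
sections, and assume that
\begin{equation}\label{eq:hyp}
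\text{for all $i,j$, either $\sigma_i=\tau_j$ or $\sigma_i(0)\ne\tau_j(0)$.}
\end{equation}
Let $\mu=(\mu_s)_{s\in U}$ be any family of smooth positive $(1,1)$-forms on
the curves $C_s$; no regularity in $s$ is required. Choose a relative
coordinate $\zeta_j$ vanishing along $\tau_j$, and let
\[
\lambda_j(s)=\lim_{x\to\tau_j(s)}\frac{d_{\mu_s}(x,\tau_j(s))}{|\zeta_j(x)|}
\qquad(x\in C_s)
\]
be the density of the metric at $\tau_j(s)$ in this coordinate.

\begin{thm}\label{thm:main}
Under the assumption \eqref{eq:hyp},
\[
\langle\oA_s,\oB_s\rangle'_\mu
=\frac{\phi_G(\underline\p^G,\underline\q^G,\underline\ell)}
{\psi_G(\underline\ell)}
+\sum_{\sigma_i=\tau_j}\langle\p_i,\q_j\rangle\log\lambda_j(s)+O(1).
\]
\end{thm}

\begin{proof}
By expanding the momenta in a basis of $\R^D$ and using bilinearity, we may
assume that $\oA=\sum a_i\sigma_i$ and $\oB=\sum b_j\tau_j$ have real
coefficients. Let $u_s$ be the potential of $\oA_s$. Let $X_v^\circ$ be the
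connected surface obtained from $X_v$ by deleting the nodes of $C_0$ and the
points $\sigma_i(0)$. Choose a local section $\rho_v$ through a point of
$X_v^\circ$, and put
\[
f_v(s)=u_s(\rho_v(s)).
\]

\smallskip
\emph{Step 1: the components.} We claim that every compact set
$K\subset X_v^\circ$ has a neighborhood $W$ in $\sC$ such that
\begin{equation}\label{eq:flat}
u_s=f_v(s)+O(1)\quad\text{uniformly on }W\cap C_s.
\end{equation}
Call a point $x\in X_v^\circ$ good if this holds for $K=\{x\}$. By
compactness, it suffices to show that all points are good.

At any $x\in X_v^\circ$, take a relative coordinate $z$ whose domain misses
the $\sigma_i$, and let $W_x=\{|z|<1/9\}\subset\sC$. By
Lemma~\ref{lem:disc}, $u_s$ varies by at most $3\sum|a_i|$ on $W_x\cap C_s$.
This shows first that $\rho_v(0)$ is good. It also shows that if one point of
$W_x\cap C_0$ is good then all are, because any neighborhood of that point
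meets $W_x\cap C_s$ for all small $s$. The good points thus form a nonempty
open and closed subset of $X_v^\circ$, which proves the claim.

\smallskip
\emph{Step 2: Ohm's law.} Since $u_s$ is harmonic on the neck $e$, its mean
over the circle $|z_e|=r$ has the form
\[
c_e(s)+I_e(s)\log r .
\]
Here $2\pi I_e$ is the flux of the gradient of $u_s$ through the circle, in
the direction of increasing $|z_e|$. As $s\to0$, the circles $r=\varepsilon$
and $r=\varepsilon/2$ tend to compact subsets of $X_{e^+}^\circ$. By
\eqref{eq:flat}, both means are $f_{e^+}+O(1)$. Hence $I_e=O(1)$ and
$c_e=f_{e^+}+O(1)$. In the same way, the mean over $|w_e|=\varepsilon$ is
$f_{e^-}+O(1)$. On that circle $\log r=-\ell_e-\log\varepsilon$, so
\[
f_{e^+}-f_{e^-}=\ell_eI_e+O(1).
\]
This is \eqref{eq:ohm}, with $\delta$ independent of $s$.

\smallskip
\emph{Step 3: the current law.} By Green's formula, the total flux out of
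$P_v(s)$ comes from the logarithmic poles of $u_s$ in $P_v(s)$, and equals
$-2\pi a^G_v$. The outward flux is $-2\pi I_e$ through a boundary circle
$|z_e|=\varepsilon$, and $2\pi I_e$ through a boundary circle
$|w_e|=\varepsilon$. So \eqref{eq:kirchhoff} holds for $a^G$, and
Lemma~\ref{lem:tree} gives
\begin{equation}\label{eq:graph}
\sum_vb^G_vf_v(s)
=\frac{\phi_G(a^G,b^G,\underline\ell)}{\psi_G(\underline\ell)}+O(1).
\end{equation}

\smallskip
\emph{Step 4: evaluation on $\oB$.} Fix $j$, let $X_v$ be the component
containing $\tau_j(0)$, and put $m_j=\sum_{\sigma_i=\tau_j}a_i$. Rescaling
$\zeta_j$ changes $\log\lambda_j$ by a constant. By \eqref{eq:hyp}, we may
therefore assume that the domain of $\zeta_j$ misses every
$\sigma_i\ne\tau_j$. Then $u_s+m_j\log|\zeta_j|$ is harmonic on the disc
$|\zeta_j|\le1$ of $C_s$. It equals $f_v+O(1)$ on the boundary by
\eqref{eq:flat}, and hence also at the center. Consequently
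\begin{align*}
\sum_ia_i\,\green'_{\mu_s}(\sigma_i(s),\tau_j(s))
&=\lim_{x\to\tau_j(s)}\bigl(u_s(x)+m_j\log d_{\mu_s}(x,\tau_j(s))\bigr)\\
&=f_v(s)+m_j\log\lambda_j(s)+O(1).
\end{align*}
Multiplying by $b_j$, summing over $j$ and applying \eqref{eq:graph} yields
the theorem.
\end{proof}

\section{The low-energy limit}\label{sec:limit}

It remains to read off the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:main} with any $\mu$. As the supports are disjoint,
the left side is $\langle\oA_s,\oB_s\rangle$, and the sum over
$\sigma_i=\tau_j$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
With $\oB=\oA$, Theorem~\ref{thm:main} becomes
\begin{equation}\label{eq:self}
\langle\oA_s,\oA_s\rangle'_\mu
=\frac{\phi_G(\underline\p^G,\underline\ell)}{\psi_G(\underline\ell)}
+\sum_i\langle\p_i,\p_i\rangle\log\lambda_i(s)+O(1).
\end{equation}
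In case (1), each $\lambda_i$ has a finite positive limit at $0$, so the sum
is $O(1)$. In case (2), the sum vanishes.
\end{proof}

\begin{remark}
In condition (1) the extension is a metric, so it is positive at the points
$\sigma_i(0)$. This is how the condition is used in \cite[\S6]{ABBF}, and
positivity cannot be dropped. If the extension degenerates at exactly one
$\sigma_i(0)$ and $\langle\p_i,\p_i\rangle\ne0$, then the sum in
\eqref{eq:self} is unbounded.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take for $\sigma_i$ the marked sections and for $\mu$ the Arakelov metric,
so that $\sF(s)=\langle\oA_s,\oA_s\rangle'_\mu$. The momenta are on shell and
$\phi_G/\psi_G$ is homogeneous of degree one, so \eqref{eq:self} gives
\[
\alpha'\sF(t(\alpha'))
=\frac{\phi_G\bigl(\underline\p^G,\alpha'\underline\ell(t(\alpha'))\bigr)}
{\psi_G\bigl(\alpha'\underline\ell(t(\alpha'))\bigr)}+O(\alpha').
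\]
As $\alpha'\to0$, the vector $\alpha'\underline\ell(t(\alpha'))$ tends to
$\underline Y$, and $\psi_G(\underline Y)>0$. The theorem follows.
\end{proof}

\end{document}
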